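\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\makeatletter
\let\c@subsection\c@equation
\makeatother
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\DeclareMathOperator{\class}{class}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
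\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dfn}{\textbf}

\title{The classification space of a stable homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a stable homotopy theory can be reconstructed, up to duality,
from its moduli space of objects and the direct sum operation. More
precisely, every map of $\Gamma$-spaces between the classification spaces
of idempotent complete additive $\infty$-categories is uniquely the sum of
a covariant and a contravariant additive functor. We also show that a
presentable stable homotopy theory is determined by the first three spaces
of its complete Segal space.
\end{abstract}

\maketitle

\section{Introduction}

Dwyer and Kan associated to a model category $\mathbf M$ its
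\emph{classification space}, the nerve of its subcategory of weak
equivalences \cite{DK}. This is a moduli space for the objects of
$\mathbf M$. It has one component for each weak equivalence class, and the
component of $X$ classifies the self-equivalences of $X$. Maps which are
not equivalences play no part in its definition. Rezk \cite{Rezk} put those
maps back, by assembling the classification spaces of the diagram
categories $\mathbf M^{[n]}$ into a simplicial space $W$, the
\emph{classification diagram}. He abstracted the properties of $W$ in the
notion of a complete Segal space, and proved that complete Segal spaces
have a homotopy theory with internal hom-objects. They are now one of the
standard equivalent definitions of an $\infty$-category \cite{JT}.

A complete Segal space is an infinite amount of data, and one would like to
know how much of it is needed to pin down a homotopy theory. In general
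there is no place to stop, since $W_n$ stores the homotopies which govern
the associativity of $n$-fold composites. For stable homotopy theories it
is traditional to keep only the triangulated homotopy category. This is not
enough \cite{Schlichting}, \cite{DS}, and neither is the homotopy
$k$-category for any fixed $k$ \cite{PP}.

We cut down the data in the other direction. We keep all of the higher
homotopy of the first few spaces $W_n$, and discard the remaining spaces.
It turns out that for a stable theory $\cC$ the single space
$W_0=\class\cC$ knows almost everything, provided that we remember the
direct sum, which makes it a $\Gamma$-space in the sense of Segal
\cite{Segal}. We prove four things; the $\infty$-categories in (1) and (2)
are assumed to be idempotent complete.
\begin{enumerate}
\item[(1)] If $\cA$ and $\cB$ are additive $\infty$-categories, the space
of $\Gamma$-space maps $\class\cA\to\class\cB$ is equivalent to the space
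of pairs of additive functors $\cA\to\cB$ and $\cA^\op\to\cB$
\eqref{thm-functors}. Thus the functors between two stable homotopy
theories can be read off from their moduli spaces.
\item[(2)] The $\Gamma$-space $\class\cA$ determines $\cA$, except that a
direct factor may be replaced by its opposite \eqref{thm-torelli}. Among
presentable stable $\infty$-categories, a compactly generated one is
determined with no ambiguity \eqref{cor-compact}.
\item[(3)] Every presentable stable $\infty$-category is a reflective full
subcategory of the local systems of spectra on an acyclic space, built from
one component of its classification space. It is also a reflective full
subcategory of the spectra with an action of some discrete group
\eqref{thm-local-systems}.
\item[(4)] A presentable stable $\infty$-category is determined by the
spaces $W_0$, $W_1$, $W_2$ of its classification diagram and the simplicial
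operators among them \eqref{cor-three-spaces}.
\end{enumerate}

The mechanism is that a map $f\colon x\to y$ can be stored in the
automorphism
$\left(\begin{smallmatrix}1&0\\ f&1\end{smallmatrix}\right)$ of $x\oplus y$,
and composition can be stored in commutators. The point of the theorems is
that this device loses no higher homotopy and introduces none.

\subsection{Examples}

For Dwyer and Kan a homotopy theory is specified by a category together
with a subcategory of weak equivalences. Statement (2) says that in the
stable case one can throw away the ambient category. Suppose given two
combinatorial stable model categories, one of which has a compactly
generated homotopy category. They are Quillen equivalent if and only if
their categories of cofibrant objects and weak equivalences, with the
operation of coproduct, have equivalent nerves as $\Gamma$-spaces
\eqref{rem-model-cats}.

For a connective ring spectrum $R$, let $P(R)$ be the $\Gamma$-space of
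finitely generated projective $R$-modules, whose group completion is the
algebraic $K$-theory of $R$. By (2), there is an equivalence
$P(R)\simeq P(S)$ carrying $R$ to $S$ if and only if there are equivalences
of ring spectra $R\simeq R_1\times R_2$ and $S\simeq R_1\times R_2^\op$. So,
apart from duality and Morita equivalence, whatever $K$-theory forgets
about a ring is forgotten in the group completion.

Additivity is essential in (1) and (2). The category of finite sets and the
category of finite pointed sets have the same classification
$\Gamma$-space. We do not know whether (4) holds for presentable
$\infty$-categories which are not stable.

\subsection{Other work}

A stable homotopy theory can be recovered from the endomorphism ring
spectra of a set of compact generators \cite{SS}, and a combinatorial one
from its derivator, that is, from the homotopy categories of diagrams of
all shapes \cite{Heller}, \cite{Renaudin}. The first description retains
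the infinitely many coherences of composition, and the second uses
infinitely many diagram categories. A few special theories are determined
by their homotopy category alone, notably spectra \cite{Schwede}. To our
knowledge no general reconstruction from the classification space, or from
a finite part of the classification diagram, was known.

Our results have antecedents in algebra. Statement (2) is a homotopical
relative of the classical theorems which say that isomorphisms between
general linear groups come from isomorphisms and anti-isomorphisms of rings
\cite{HO}, \cite{Zelmanov}. The category of retractions which we use is,
for an ordinary additive category, the one used by Quillen to construct
$K$-theory \cite{Grayson}. Djament and Vespa \cite{DV10}, \cite{DV19} use
it to compute stable homology, and describe polynomial functors from it to
abelian categories in terms of bifunctors; our \eqref{prop-abelian} is in
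essence their degree one case. The homological content of
Sections~\ref{sec-kan} and~\ref{sec-local} belongs to the same circle of
ideas as the theorems of Dundas and McCarthy \cite{DM} and of Scorichenko
\cite{Scorichenko}, which identify stable $K$-theory with Hochschild
homology. We do not use those theorems. Our vanishing arguments adapt
devices of Quillen \cite{Quillen} and Wagoner \cite{Wagoner}.

\subsection{Organization of the paper}

Section~\ref{sec-additive} fixes notation. Section~\ref{sec-main} states
the main theorems and derives (2) from (1). Section~\ref{sec-retractions}
converts maps of $\Gamma$-spaces into functors on the category of
retractions, and Sections~\ref{sec-kan} through~\ref{sec-proof} classify
those functors, proving (1). We prove (3) in Section~\ref{sec-local} and
(4) in Section~\ref{sec-truncated}.

\section{Additive categories}\label{sec-additive}

This section collects conventions and a few standard facts.

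\subsection{Categories and classification spaces}

From now on \dfn{category} means $\infty$-category, and limits, colimits
and uniqueness are meant in the homotopical sense. We use \cite{HTT} and
\cite{HA} for foundations, and enlarge the universe when a large category
has to be treated as small.

The \dfn{classification space} $\class\cC$ of a category is its maximal
subgroupoid. Its \dfn{classification diagram} is the complete Segal space
$N\cC$ with $(N\cC)_n=\class\Fun([n],\cC)$. The functor $N$ from categories
to simplicial spaces is fully faithful and preserves products \cite{Rezk},
\cite{JT}. We write $\Ho\cC$ for the homotopy category, $\Map$ for mapping
spaces, and $\map$ for mapping spectra.

All \dfn{$\Gamma$-spaces} are special; thus they are the commutative
monoids in spaces, or equivalently the symmetric monoidal groupoids. We
write $\Fun^\otimes$ and $\Map^\otimes$ for the category and the space of
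symmetric monoidal functors.

\subsection{Additive categories and their modules}

A category is \dfn{additive} if it has a zero object and finite biproducts,
and its homotopy category is additive. \emph{We always assume in addition
that it is idempotent complete.} Presentable stable categories are
examples. An additive category is symmetric monoidal under $\oplus$, so its
classification space is a $\Gamma$-space. A functor is \dfn{additive} if it
preserves finite sums. We write $\Fun^\oplus$ and $\Map^\oplus$ for the
category and the space of additive functors.

Let $\Mod\cA=\Fun^\oplus(\cA^\op,\Sp)$. This is a presentable stable
category, in which limits, colimits and Postnikov truncations are computed
objectwise. The functor $\Omega^\infty$ identifies its connective objects
with the product-preserving functors from $\cA^\op$ to spaces
\cite[\S2]{GGN}. Hence there is a fully faithful Yoneda functor
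$Y\colon\cA\to\Mod\cA$, with connective values, such that
$\map(Ya,F)\simeq F(a)$. Its image is closed under retracts.

In a stable category, a pair of maps $a\to b\to a$ together with a homotopy
from their composite to the identity is uniquely of the form
$a\to a\oplus c\to a$, where $c$ is the fiber of $b\to a$. Since $c$ is a
retract of $b$, the Yoneda functor gives the same statement in $\cA$:
\begin{equation}\label{eq-split}
\class\cA\times\class\cA\xrightarrow{\ \sim\ }
\{\text{retractions }a\to b\to a\text{ in }\cA\}.
\end{equation}
In particular split monomorphisms have cokernels, and split epimorphisms
have kernels.

\subsection{A principle for limits and colimits}\label{subsec-principle}

Let $T$ be an endofunctor of a category $I$, let $\eta\colon 1\to T$ be a
natural transformation, and let $H\colon I\to\Sp$. Regarding $\eta$ as a
functor $I\times[1]\to I$, we see that
\begin{enumerate}
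\item[(a)] the composite $\colim H\xrightarrow{\eta}\colim HT\to\colim H$
is homotopic to the identity, and
\item[(b)] the map $\lim H\to\lim HT$ induced by $\eta$ is homotopic to
restriction along $T$.
\end{enumerate}
In both cases the answer is independent of $\eta$. We will prove that
various spectra vanish by comparing different choices of $\eta$.

\section{The main theorems}\label{sec-main}

Inversion identifies $\class\cA$ with $\class(\cA^\op)$. Thus an additive
functor defined on either $\cA$ or $\cA^\op$ restricts to a symmetric
monoidal functor on $\class\cA$.

\begin{thm}\label{thm-functors}
For additive categories $\cA$ and $\cB$, the functor
\[
\Fun^\oplus(\cA,\cB)\times\Fun^\oplus(\cA^\op,\cB)\longrightarrow
\Fun^\otimes(\class\cA,\cB),\qquad (F,G)\mapsto F\oplus G,
\]
is an equivalence of categories. In particular,
\[
\Map^\otimes(\class\cA,\class\cB)\simeq
\Map^\oplus(\cA,\cB)\times\Map^\oplus(\cA^\op,\cB).
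\]
\end{thm}

The proof occupies Sections~\ref{sec-retractions} through~\ref{sec-proof}.
The component of the zero functor is contractible. So for stable $\cA$ and
$\cB$, the space of exact functors $\cA\to\cB$ is a union of components of
$\Map^\otimes(\class\cA,\class\cB)$.

\begin{thm}\label{thm-torelli}
Let $\cA$ and $\cB$ be additive categories. Every equivalence of
$\Gamma$-spaces $\class\cA\simeq\class\cB$ is induced by decompositions
$\cA\simeq\cA_1\times\cA_2$ and $\cB\simeq\cB_1\times\cB_2$, together with
equivalences $\cA_1\simeq\cB_1$ and $\cA_2^\op\simeq\cB_2$.
\end{thm}

\begin{proof}
By \eqref{thm-functors}, write the equivalence as $F_+\oplus F_-$ and its
inverse as $G_+\oplus G_-$, where $+$ marks the covariant summand. We
compose these and use the uniqueness in \eqref{thm-functors} to find
\[
G_+F_+\oplus G_-F_-\simeq 1_\cA,\qquad G_+F_-=0,\qquad G_-F_+=0,
\]
and the same formulas with $F$ and $G$ interchanged.

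Let $\cA_1$ and $\cA_2$ be the full subcategories on which $F_-$ and $F_+$
vanish, respectively. Then $G_+$ lands in $\cA_1$ and $G_-$ lands in
$\cA_2$. So every object of $\cA$ is a sum of an object of $\cA_1$ and an
object of $\cA_2$. If $x_i\in\cA_i$, the identity of $\Map(x_1,x_2)$ is the
sum of two maps which factor through the contractible spaces
$\Map(F_+x_1,F_+x_2)$ and $\Map(F_-x_2,F_-x_1)$. Hence $\Map(x_1,x_2)$ is
contractible, and likewise $\Map(x_2,x_1)$. This shows that
$\cA\simeq\cA_1\times\cA_2$.

Decompose $\cB$ in the same way. The displayed formulas say that $F_+$ and
$G_+$ are inverse equivalences between $\cA_1$ and $\cB_1$, and that $F_-$
and $G_-$ are inverse equivalences between $\cA_2^\op$ and $\cB_2$.
\end{proof}

\begin{cor}\label{cor-compact}
Let $\cC$ and $\cD$ be presentable stable categories, with $\cC$ compactly
generated. Every equivalence of $\Gamma$-spaces $\class\cC\simeq\class\cD$
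is induced by a unique equivalence $\cC\simeq\cD$.
\end{cor}

\begin{proof}
The factor $\cC_2$ in \eqref{thm-torelli} is compactly generated, and
$\cC_2^\op$ is presentable. We must show that $\cC_2=0$; compare
\cite[\S E.1]{Neeman}. If not, choose a compact object $X\neq0$ of $\cC_2$,
and put $A=\pi_0\Map(X,X)$. Brown representability gives an object $I$ with
\[
\pi_0\Map(-,I)\cong\Hom(\pi_0\Map(X,-),\mathbb Q/\mathbb Z).
\]
This object is $\kappa$-compact in $\cC_2^\op$ for some regular $\kappa$.
So every map $\prod_\kappa X\to I$ factors through a product of fewer than
$\kappa$ factors, and the same holds for every character of
$\prod_\kappa A$. But $\prod_\kappa A$ has a non-zero character which
vanishes on all elements whose support has cardinality less than $\kappa$.
This is a contradiction.
\end{proof}

\begin{rem}\label{rem-model-cats}
Let $\mathbf M$ be a combinatorial stable model category with underlying
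category $\cC$. The functor from the cofibrant objects of $\mathbf M$ to
$\cC$ preserves finite coproducts, and it identifies the nerve of the weak
equivalences with $\class\cC$ \cite{DK}. Combinatorial model categories
with equivalent underlying categories are joined by a chain of Quillen
equivalences \cite{Dugger}, \cite[\S A.3.7]{HTT}. So \eqref{cor-compact}
gives the statement about model categories in the introduction.
\end{rem}

The remaining theorems use only a finite part of the $\Gamma$-space
structure. Suppose that $Q$ is an object with $Q\simeq\bigoplus_{\mathbb N}Q$,
and let $B$ be its component in the classification space. Define
\begin{equation}\label{eq-telescope}
B_\infty=\colim\bigl(B\xrightarrow{-\oplus Q}B\xrightarrow{-\oplus Q}
B\to\cdots\bigr).
\end{equation}
This is the classifying space of the stable general linear group of
$\End(Q)$.

\begin{thm}\label{thm-local-systems}
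Let $\cC$ be a presentable stable category. There is an object $Q$ as above
for which $B_\infty$ is acyclic and there is a fully faithful right adjoint
functor
\[
\cC\longrightarrow\Fun(B_\infty,\Sp).
\]
There is also a fully faithful right adjoint functor
$\cC\to\Fun(B\Pi,\Sp)$ for some discrete group $\Pi$.
\end{thm}

We prove \eqref{thm-local-systems} in Section~\ref{sec-local}.

\begin{thm}\label{thm-finite}
Let $\cC$ and $\cD$ be presentable stable categories. Suppose given
\begin{enumerate}
\item an equivalence of ordinary categories $\theta\colon\Ho\cC\to\Ho\cD$,
\item an equivalence of spaces $\varphi\colon\class\cC\to\class\cD$ which
agrees with $\theta$ on fundamental groupoids, and
\item a homotopy $\varphi(x\oplus y)\simeq\varphi x\oplus\varphi y$ of maps
$\class\cC\times\class\cC\to\class\cD$, which at each point represents the
canonical isomorphism $\theta(x\oplus y)\cong\theta x\oplus\theta y$.
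\end{enumerate}
Then $\cC$ and $\cD$ are equivalent.
\end{thm}

The homotopy in (3) is not required to be compatible with associativity or
commutativity.

\begin{cor}\label{cor-three-spaces}
Let $\cC$ and $\cD$ be presentable stable categories. If $N\cC$ and $N\cD$
have equivalent restrictions to the full subcategory of the simplicial
indexing category on $[0]$, $[1]$, $[2]$, then $\cC$ and $\cD$ are
equivalent.
\end{cor}

We prove \eqref{thm-finite} and \eqref{cor-three-spaces} in
Section~\ref{sec-truncated}.

\section{The category of retractions}\label{sec-retractions}

In this section we replace symmetric monoidal functors on $\class\cA$ by
plain functors on a larger category.

\subsection{Definition}\label{subsec-ret}

For a category $\cE$, let $\Ret\cE$ be the full subcategory of the twisted
arrow category \cite[\S5.2.1]{HA} spanned by the equivalences. It has the
same classification space as $\cE$. A morphism $a\to b$ in $\Ret\cE$
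consists of maps $i\colon a\to b$ and $r\colon b\to a$ and a homotopy
$ri\simeq1$. Remembering $i$ or $r$ gives functors
\[
\iota\colon\Ret\cE\to\cE,\qquad\rho\colon\Ret\cE\to\cE^\op.
\]
We need the following properties.
\begin{enumerate}
\item[(a)] There is an equivalence $\Ret(\cE^\op)\simeq\Ret\cE$ which
interchanges $\iota$ and $\rho$.
\item[(b)] The construction preserves finite products. So a symmetric
monoidal structure on $\cE$ induces one on $\Ret\cE$.
\item[(c)] Let $T$ be an endofunctor of $\cE$. Natural transformations
$s\colon1\to T$ and $t\colon T\to1$ with $ts\simeq1$ determine a natural
transformation $1\to\Ret T$, which $\iota$ and $\rho$ send to $s$ and $t$.
This comes from the evaluation functor
$\Ret\Fun(\cE,\cE)\times\Ret\cE\to\Ret\cE$.
\item[(d)] The functor $\Ret(\cE_{a/})\to\Ret\cE\times_\cE\cE_{a/}$, formed
using $\iota$, is an equivalence. Indeed, if $i\colon b\to b'$ is a map
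under $a$, then $i^*\colon\Map(b',b)\to\Map(b,b)$ is a map over
$\Map(a,b)$. So every retraction of $i$ is uniquely a retraction under $a$.
\end{enumerate}

Now let $\cA$ be additive. The unit $0$ of $\Ret\cA$ is an initial object,
so we have canonical morphisms $a\to a\oplus b\leftarrow b$ in $\Ret\cA$.
Call a functor $H$ from $\Ret\cA$ to an additive category \dfn{additive} if
$H(0)=0$ and these morphisms exhibit $H(a\oplus b)$ as $H(a)\oplus H(b)$.
We write $\Fun^\oplus(\Ret\cA,\cB)$ for the full subcategory of such
functors.

\begin{prop}\label{prop-retractions}
For additive categories $\cA$ and $\cB$, the forgetful and restriction
functors
\[
\Fun^\oplus(\Ret\cA,\cB)\longleftarrow\Fun^\otimes(\Ret\cA,\cB)
\longrightarrow\Fun^\otimes(\class\cA,\cB)
\]
are equivalences.
\end{prop}

\begin{proof}
The unit of $\Ret\cA$ is initial, and the monoidal structure of $\cB$ is
the coproduct. In this situation every functor $\Ret\cA\to\cB$ is lax
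symmetric monoidal in a unique way; precisely, the forgetful functor is an
equivalence \cite[Proposition 2.4.3.9]{HA}. The structure map
$H(a)\oplus H(b)\to H(a\oplus b)$ is the one induced by the canonical
morphisms. This gives the first equivalence.

For the second, recall that $N$ embeds symmetric monoidal categories fully
faithfully into simplicial $\Gamma$-spaces. Put $M=\class\cA$. For a finite
pointed set $K$, let $M\otimes K$ be the coproduct in $\Gamma$-spaces of
copies of $M$ indexed by the non-base points; this is also their product.
Let $X=M\otimes\Delta[1]$, where $\Delta[1]$ is pointed at the vertex $0$.
Then $X_n=M^{n+1}$, and $X$ is the bar construction for the action of $M$
on itself. In particular it satisfies the Segal condition.

A map from $X$ to a simplicial $\Gamma$-space $Z$ amounts to a map from $M$
to the fiber of the source map $Z_1\to Z_0$ over the unit. Suppose that
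$Z=N\cE$, where $\cE$ is symmetric monoidal with initial unit. Then the
target map identifies this fiber with $\class\cE$. So restriction to degree
$0$ is an equivalence
\[
\Map(X,N\cE)\xrightarrow{\ \sim\ }\Map^\otimes(M,\class\cE).
\]
Taking $\cE=\Ret\cA$ and the identity of $M$, we obtain a map
$X\to N\Ret\cA$. It is an equivalence in degree $0$, and in degree $1$ it
is the equivalence \eqref{eq-split}. Both sides satisfy the Segal
condition, so it is an equivalence.

Therefore $\Map^\otimes(\Ret\cA,\cE)\simeq\Map^\otimes(M,\cE)$ for every
$\cE$ with initial unit. Apply this to $\cE=\Fun([n],\cB)$ for all $n$.
\end{proof}

Under \eqref{prop-retractions}, the functor in \eqref{thm-functors} becomes
\begin{equation}\label{eq-comparison}
\begin{gathered}
\Fun^\oplus(\cA,\cB)\times\Fun^\oplus(\cA^\op,\cB)\longrightarrow
\Fun^\oplus(\Ret\cA,\cB),\\
(F,G)\mapsto F\iota\oplus G\rho.
\end{gathered}
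\end{equation}

\section{Two Kan extensions}\label{sec-kan}

In this section we prove the following.

\begin{prop}\label{prop-fully-faithful}
The functor \eqref{eq-comparison} is fully faithful when $\cB=\Sp$.
\end{prop}

Let $\cM\subset\cA$ be the subcategory consisting of all objects and the
split monomorphisms. The functor $\iota$ factors as
$\Ret\cA\to\cM\to\cA$, and we treat the two factors separately.

\begin{lemma}\label{lemma-left-kan}
An additive functor $F\colon\cA\to\Sp$ is the left Kan extension of its
restriction to $\cM$.
\end{lemma}

\begin{proof}
We first show that $\colim_\cM F=0$. Let $T(a)=a\oplus a$. The maps
$(1,0)$, $(0,1)$ and $(1,1)$ are natural transformations $1\to T$ on $\cM$.
Since $F$ is additive, it carries the third to the sum of the other two. By
(\ref{subsec-principle}, a), the identity of $\colim_\cM F$ is equal to
twice itself, and so is null.

Fix $x\in\cA$ and let $\cK=\cM\times_\cA\cA_{/x}$. We must show that
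$\colim_{(a,f)\in\cK}F(a)\to F(x)$ is an equivalence. The category $\cK$
has the initial object $0\to x$, so its nerve is contractible. It therefore
suffices to prove that $\colim_\cK K=0$, where $K(a,f)$ is the fiber of
$F(f)\colon F(a)\to F(x)$.

Let $\cK'\subset\cK$ be the full subcategory on which $f$ is a split
epimorphism. The functor $P(a,f)=(a\oplus x,(f,1))$ carries $\cK$ into
$\cK'$, and the first inclusion is a natural transformation $1\to P$. For
$z\in\cK$ and an object $z\to b$ of $\cK'_{z/}$, the natural zig-zag
$b\to Pb\leftarrow Pz$ contracts the nerve of $\cK'_{z/}$. Hence $\cK'$ is
cofinal in $\cK$.

Taking the kernel of $f$ defines a functor $k\colon\cK'\to\cM$. To see
this, let $b\to b'$ be a morphism of $\cK'$. A section of $b\to x$ gives a
section of $b'\to x$, and these exhibit $kb\to kb'$ as a direct summand of
the split monomorphism $b\to b'$.

There is also a functor $\cM\to\cK$ given by $a\mapsto(a,0)$, and there are
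natural maps $F(a)\to K(a,0)$ and $(kb,0)\to(b,f)$. The composite
$F(kb)\to K(kb,0)\to K(b,f)$ is an equivalence, because $F$ is additive.
So the map $\colim_{\cK'}Fk\to\colim_\cK K$ is an equivalence. It factors
through $\colim_\cM F=0$, and we are done.
\end{proof}

\begin{lemma}\label{lemma-right-kan}
Let $F\colon\cA\to\Sp$ and $G\colon\cA^\op\to\Sp$ be additive. Under right
Kan extension along $\Ret\cA\to\cM$, the functor $F\iota$ goes to
$F|_\cM$, by way of the unit map, and $G\rho$ goes to $0$.
\end{lemma}

\begin{proof}
Fix $a\in\cA$, and let $\cE\subset\cA_{a/}$ be the full subcategory of
split monomorphisms $u\colon a\to b$. By (\ref{subsec-ret}, d), the value
at $a$ of a right Kan extension is a limit over $I=\Ret\cE$.

\emph{The nerve of $I$ is contractible.} The category $\cE$ has finite
coproducts, given by pushout under $a$. So the nerve of $I$ is an
$H$-space. It is connected, since a retraction of $u$ is a morphism $a\to b$
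in $I$. The natural retraction $b\to b\amalg_ab\to b$ gives, by
(\ref{subsec-ret}, c), a homotopy from the identity of this $H$-space to
the doubling map. Hence its homotopy groups vanish.

\emph{The covariant case.} Let $q(b)$ be the cokernel of $u$, with
projection $\pi\colon b\to q(b)$. We have a natural cofiber sequence
$F(a)\to F(b)\to Fq(b)$. Since the nerve of $I$ is contractible, it
suffices to prove that $\lim_IFq\iota=0$.

Define $T\colon\cE\to\cE$ by $T(b)=b\oplus q(b)$, with structure map
$(u,0)$. The projection $T(b)\to b$ has two natural sections under $a$,
namely $s_0=(1,0)$ and $s_1=(1,\pi)$. These give two natural
transformations $1\to\Ret T$ on $I$. By (\ref{subsec-principle}, b), the
maps $Fq(s_0)$ and $Fq(s_1)$ induce homotopic maps on limits over $I$. On
the other hand, the second projection of $T(b)$ induces a natural map
$w\colon qT(b)\to q(b)$, with $w\circ q(s_0)\simeq0$ and
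$w\circ q(s_1)\simeq1$. So the identity of $\lim_IFq\iota$ is null.

\emph{The contravariant case.} Now put $T(b)=b\oplus b$, with structure map
$(u,0)$. This is the coproduct in $\cE$ of $b$ and $a\oplus b$. The first
inclusion $b\to T(b)$ therefore has two natural retractions under $a$,
namely $t_0=\pr_1$ and $t_1=\pr_1+\pr_2$. As before, $G(t_0)$ and $G(t_1)$
induce homotopic maps on limits over $I$. The second inclusion
$j\colon b\to b\oplus b$ is a natural transformation of functors
$\cE\to\cA$, with $t_0j\simeq0$ and $t_1j\simeq1$. Composing with $G(j)$
shows that the identity of $\lim_IG\rho$ is null.
\end{proof}

\begin{proof}[Proof of \eqref{prop-fully-faithful}]
Let $F,F'\colon\cA\to\Sp$ and $G\colon\cA^\op\to\Sp$ be additive. By
\eqref{lemma-left-kan} and \eqref{lemma-right-kan}, the restriction maps
\[
\map(F,F')\to\map(F|_\cM,F'|_\cM)\to\map(F\iota,F'\iota)
\]
are equivalences, and $\map(F\iota,G\rho)=0$. The two remaining cases
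follow on replacing $\cA$ by $\cA^\op$, using (\ref{subsec-ret}, a).
\end{proof}

\section{Elementary matrices}\label{sec-matrices}

In this section we show that \eqref{eq-comparison} is essentially
surjective when $\cB$ is the category of abelian groups.

\begin{prop}\label{prop-abelian}
Every additive functor $H\colon\Ret\cA\to\Ab$ is isomorphic to
$F\iota\oplus G\rho$, for some additive functors $F\colon\cA\to\Ab$ and
$G\colon\cA^\op\to\Ab$.
\end{prop}

\begin{proof}
The value of $H$ on an equivalence depends only on its homotopy class, so
we compute with matrices in $\Ho\cA$. We identify
$H(x_1\oplus\dots\oplus x_n)$ with $\bigoplus Hx_i$. Since $H$ is symmetric
monoidal, it carries block diagonal automorphisms to the corresponding
block diagonal matrices, and permutations of summands to the same
permutations.

For $f\colon x\to y$, let $e(f)$ be the automorphism
$(\xi,\eta)\mapsto(\xi,\eta+f\xi)$ of $x\oplus y$. Write
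\[
H(e(f))=1+n(f),\qquad
n(f)=\begin{pmatrix}a(f)&d(f)\\ c(f)&b(f)\end{pmatrix},
\]
so that $c(f)\colon Hx\to Hy$ and $d(f)\colon Hy\to Hx$. If further
summands are present, we extend $e(f)$ by the identity and $n(f)$ by zero.

\emph{Step 1.} If $f\colon x\to y$ and $g\colon x\to z$, then $e(f)$ and
$e(g)$ commute on $x\oplus y\oplus z$. So $n(f)n(g)=n(g)n(f)$, and the
component $Hz\to Hy$ of this equation says that $c(f)d(g)=0$. We argue in
the same way for maps $y\to x$ and $z\to x$. The result is
\begin{equation}\label{eq-orthogonal}
\begin{aligned}
c(f)d(g)&=0&&\text{if $f$ and $g$ have the same source,}\\
d(f)c(g)&=0&&\text{if $f$ and $g$ have the same target.}
\end{aligned}
\end{equation}

\emph{Step 2.} The relation $e(f)e(-f)=1$ and \eqref{eq-orthogonal} show
that $1+a(f)$ and $1+b(f)$ are invertible. On $x\oplus y\oplus y$ there are
two copies of $e(f)$, one for each copy of $y$. Their product is conjugate
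to the first of them by an automorphism of $y\oplus y$. Applying $H$ and
taking the component $Hx\to Hx$ gives $(1+a(f))^2=1+a(f)$. Hence $a(f)=0$.
The same argument on $x\oplus x\oplus y$ gives $b(f)=0$.

\emph{Step 3.} The relation $e(f+f')=e(f)e(f')$ and \eqref{eq-orthogonal}
now show that $c$ and $d$ are additive. For $g\colon x\to y$ and
$f\colon y\to z$ we have the relation $e(f)e(g)=e(fg)e(g)e(f)$ on
$x\oplus y\oplus z$. After applying $H$, its components $Hx\to Hz$ and
$Hz\to Hx$ are
\[
c(f)c(g)=c(fg),\qquad 0=d(fg)+d(g)d(f).
\]
It follows that $p=c(1_x)$ and $q=-d(1_x)$ are idempotents of $Hx$, and
they are orthogonal by \eqref{eq-orthogonal}. We obtain additive functors
$F$ and $G$ by setting
\[
F(x)=p(Hx),\quad F(f)=c(f),\qquad G(x)=q(Hx),\quad G(f)=-d(f).
\]

\emph{Step 4.} Suppose that $v\in Hx$ is killed by $p$ and $q$. Then
$(v,0)\in H(x\oplus x)$ is fixed by both the upper and the lower
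elementary matrices with entry $\pm1$. So it is fixed by
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-1&1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}
=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
This is a block diagonal matrix times a transposition, so it interchanges
the two summands $Hx$. Hence $v=0$. Thus $p+q=1$, and $Hx=Fx\oplus Gx$.

\emph{Step 5.} It remains to check that $H(i,r)=c(i)-d(r)$ for every
morphism $(i,r)$ of $\Ret\cA$. Consider first the canonical morphism
$x\to x\oplus z$. Here $e(i)$ and $e(r)$ are both $e(1_x)$ extended by the
identity of $z$. So $c(i)-d(r)=(p+q,0)$, which is the inclusion
$Hx\to Hx\oplus Hz$, as required. By \eqref{eq-split}, a general morphism
is a canonical one followed by an equivalence $h$. Conjugating $e(i)$ and
$e(r)$ by $h$ gives $c(hi)=H(h)c(i)$ and $d(rh^{-1})=H(h)d(r)$, which
proves the general case.
\end{proof}

\section{Proof of the classification of functors}\label{sec-proof}

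\begin{proof}[Proof of \eqref{thm-functors}]
We must show that \eqref{eq-comparison} is an equivalence.

Suppose first that $\cB=\Sp$. The functor is fully faithful by
\eqref{prop-fully-faithful}, and it preserves limits and colimits. So its
essential image is closed under limits, colimits, shifts and extensions.
If $H\colon\Ret\cA\to\Sp$ is additive, then so is each $\pi_nH$. By
\eqref{prop-abelian}, the Eilenberg--Mac\,Lane functor on $\pi_nH$ lies in
the image. Hence so does each bounded Postnikov section $\tau_{[m,n]}H$,
and hence so does
\[
H\simeq\lim_{n\to\infty}\ \colim_{m\to-\infty}\tau_{[m,n]}H.
\]

Now let $\cB$ be arbitrary. Applying $\Fun(\cB^\op,-)$ to the equivalence
just obtained proves the theorem for the target $\Fun(\cB^\op,\Sp)$. The
Yoneda functor identifies $\cB$ with a full subcategory of this target,
closed under finite sums and retracts. Thus $F\iota\oplus G\rho$ takes
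values in $\cB$ if and only if $F$ and $G$ do, and the equivalence
restricts to the one we want.
\end{proof}

\section{Local systems}\label{sec-local}

In this section we prove \eqref{thm-local-systems}.

Fix an object $Q\simeq\bigoplus_{\mathbb N}Q$ in a presentable stable
category, and let $\cA$ be the full subcategory of retracts of $Q$. This is
a small additive category with countable sums. If $Q\simeq a\oplus a'$ then
$Q\simeq\bigoplus_{\mathbb N}a\oplus\bigoplus_{\mathbb N}a'$, so that
$a\oplus Q\simeq Q$ for every $a\in\cA$. Let $B$ and $B_\infty$ be as in
\eqref{eq-telescope}.

Let $H$ be a functor from $\Ret\cA$ to a cocomplete category. The canonical
morphisms $c\to c\oplus Q$ allow us to define a local system $H_\infty$ on
$B_\infty$. On each copy of $B$ it is given by
\[
H_\infty(c)=\colim_kH(c\oplus Q^k).
\]
The colimit of $H_\infty$ over $B_\infty$ is the colimit of the sequence
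$\colim_BH\to\colim_BH\to\cdots$.

\begin{lemma}\label{lemma-acyclic}
The space $B_\infty$ is acyclic. If $H\colon\Ret\cA\to\Ab$ is additive,
then $H_*(B_\infty;H_\infty)=0$.
\end{lemma}

\begin{proof}
For the first statement we may use coefficients in a field. Direct sum
makes $H_*(B)$ an associative and graded commutative ring, possibly without
unit. The class $e$ of a point is idempotent, and
$H_*(B_\infty)=eH_*(B)$. Define $\sigma\colon B\to B$ by
$\sigma(c)=\bigoplus_{\mathbb N}c$, so that $c\oplus\sigma(c)\simeq\sigma(c)$
naturally in $c$.

Let $n>0$, and suppose that $eH_i(B)=0$ for $0<i<n$. For $x\in H_n(B)$,
write the diagonal of $x$ as $x\otimes e+e\otimes x+\sum x'\otimes x''$,
where $x'$ and $x''$ have positive degree. Then
\[
\sigma_*x=xe+e\,\sigma_*x+\sum x'\,\sigma_*x''.
\]
Multiplying by $e$ gives $ex=0$. So $B_\infty$ is acyclic.

For the second statement, \eqref{prop-abelian} lets us assume that $H$ is
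$F\iota$ or $G\rho$. Let $D\colon B\to B$ be $c\mapsto c\oplus c$. Each of
$(1,0)$, $(0,1)$, $(1,1)$ is a map of local systems
$H\to D^*H=H\oplus H$, and together with $D$ it induces an endomorphism of
$H_*(B;H)$. Elementary matrices give self-homotopies of $D$. They act on
$H\oplus H$ by themselves or by their inverse transposes, and in either
case they carry our three maps to one another. So the three endomorphisms
are equal, say to $\delta$. Since $(1,1)=(1,0)+(0,1)$, we get $\delta=0$.

Let $\kappa_m\colon H_*(B;H)\to H_*(B_\infty;H_\infty)$ be the map from the
$m$th stage of the telescope. Direct sum gives a map
$\alpha\colon B\times B_\infty\to B_\infty$, and the first inclusion gives
a map of local systems $\pr_1^*H\to\alpha^*H_\infty$. Consider the two
sections $c\mapsto(c,c)$ and $c\mapsto(c,Q)$ of
$\pr_1\colon B\times B_\infty\to B$, with second coordinate in the $m$th
stage. Since $B_\infty$ is acyclic, $\pr_1$ induces an isomorphism on
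homology with coefficients in $H$. So the two sections induce the same map.
Composing them with $\alpha$ gives $\kappa_m\delta$ and $\kappa_{m-1}$,
respectively. Hence all $\kappa_m$ vanish, and so does the colimit.
\end{proof}

We identify $B_\infty$ with its opposite. Define
\[
U\colon\Mod\cA\to\Fun(B_\infty,\Sp),\qquad U(F)=\map((Y\iota)_\infty,F).
\]
Explicitly,
\[
U(F)(c)=\lim_kF(c\oplus Q^k)\simeq F(c)\times\prod_{\mathbb N}F(Q).
\]
So $U$ is conservative and commutes with Postnikov truncations. It has a
left adjoint $L(E)=\colim_{B_\infty}E\otimes(Y\iota)_\infty$, which
preserves connective objects.

\begin{prop}\label{prop-modules}
The functor $U$ is fully faithful.
\end{prop}

\begin{proof}
We show that the counit $LUF\to F$ is an equivalence. It suffices to treat
the case where $F$ has homotopy only in degree $0$. The bounded case then
follows by taking extensions. The bounded below case follows because $LU$
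preserves connectivity, and the general case because $LU$ commutes with the
colimit $F=\colim_n\tau_{\geq-n}F$.

So let $F\colon\cA^\op\to\Ab$ be additive. Then $UF$ is a local system of
abelian groups. It contains $F_\infty:=(F\rho)_\infty$ as the subsystem
$F(c)\oplus\bigoplus_{\mathbb N}F(Q)$. Each element of $\pi_1B_\infty$ acts
on only finitely many coordinates, so the quotient $UF/F_\infty$ is a
constant system.

The functor $L$ kills constant systems. For this we need
$\colim_{B_\infty}(Y\iota)_\infty=0$. Evaluated at an object of $\cA$, this
is the homology of $B_\infty$ with coefficients in a connective local
system, whose homotopy groups are of the form $H_\infty$ with $H$ additive.
It vanishes by \eqref{lemma-acyclic}. It is therefore enough to prove that
the composite $LF_\infty\to LUF\to F$ is an equivalence.

We factor $U$ as
\[
\Mod\cA\xrightarrow{\ \iota^*\ }\Fun((\Ret\cA)^\op,\Sp)
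\xrightarrow{\ U'\ }\Fun(B_\infty,\Sp).
\]
Here $U'=\map(h_\infty,-)$, where $h(b)=\Sigma^\infty_+\Map_{\Ret\cA}(-,b)$.
Let $\lambda$ and $L'$ be the left adjoints of $\iota^*$ and $U'$, so that
$L=\lambda L'$. The functor $\iota^*$ is fully faithful, because
\eqref{eq-comparison} is an equivalence for $\cB=\Sp^\op$. Hence
$\lambda\iota^*F\simeq F$, and it suffices to show that
$L'F_\infty\to\iota^*F$ is an equivalence.

Evaluate at $a\in\cA$. The spectrum $(L'F_\infty)(a)$ is the homology, with
coefficients in $F_\infty$, of the total space $Z$ of the local system of
spaces $\Map_{\Ret\cA}(a,-)_\infty$ over $B_\infty$. By \eqref{eq-split},
$Z$ is the telescope of the self-map $-\oplus Q$ of the space
\[
\{\,c\in\class\cA\mid a\oplus c\simeq Q\,\}.
\]
This space contains $B$, and the self-map carries it into $B$. So
$Z\simeq B_\infty$, and its projection to $B_\infty$ is
$c\mapsto a\oplus c$. The pullback of $F_\infty$ to $Z$ is the sum of the
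constant system $F(a)$ and $F_\infty$. The map to $(\iota^*F)(a)=F(a)$ is
induced by projection to the first summand. It is an equivalence by
\eqref{lemma-acyclic}.
\end{proof}

\begin{proof}[Proof of \eqref{thm-local-systems}]
Choose $\kappa$ such that $\cC$ is generated by its $\kappa$-compact
objects. Let $Q$ be the sum of countably many copies of each
$\kappa$-compact object, taken over a set of representatives. Then $\cA$
contains the dense subcategory of $\kappa$-compact objects, so it is itself
dense in $\cC$.

The functor $\cC\to\Mod\cA$ given by $X\mapsto\map(-,X)$ is right adjoint
to the colimit-preserving extension of the inclusion $\cA\subset\cC$. It is
fully faithful. Indeed $\map(-,X)$ is the colimit of the functors
$\Sigma^{-n}\tau_{\geq0}\map(-,\Sigma^nX)$, and so density gives
\[
\Map(\map(-,X),\map(-,X'))\simeq\lim_n\Map(\Sigma^nX,\Sigma^nX')
\simeq\Map(X,X').
\]
Composing with $U$ and using \eqref{lemma-acyclic} and \eqref{prop-modules}
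proves the first statement.

By Kan and Thurston \cite{KT}, there is a discrete group $\Pi$ and a map
$g\colon B\Pi\to B_\infty$ with acyclic homotopy fiber $A$. The counit
$g_!g^*E\to E$ is given on fibers by the equivalence
$\Sigma^\infty_+A\otimes E\to E$. So the right adjoint $g^*$ is fully
faithful, which proves the second statement.
\end{proof}

\section{Truncated classification diagrams}\label{sec-truncated}

In this section we prove \eqref{thm-finite} and \eqref{cor-three-spaces}.
Suppose given the data of \eqref{thm-finite}. Coproducts in $\cC$ and $\cD$
are detected in their homotopy categories, so $\theta$ preserves them. Let
$Q\simeq\bigoplus_{\mathbb N}Q$ be an object of $\cC$. Then $Q'=\theta Q$
has the same property. Let $\cA\subset\cC$ and $\cA'\subset\cD$ be the
categories of retracts of $Q$ and $Q'$.

\begin{lemma}\label{lemma-lift}
There is an equivalence $\Phi\colon\cA\to\cA'$ such that $\Ho\Phi$ is
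isomorphic to the restriction of $\theta$.
\end{lemma}

\begin{proof}
The map $\varphi$ and the homotopy
$\varphi(-\oplus Q)\simeq\varphi(-)\oplus Q'$ identify the telescopes
\eqref{eq-telescope} for $Q$ and $Q'$. So \eqref{prop-modules} gives two
fully faithful functors
\[
\Mod\cA\xrightarrow{\ U\ }\Fun(B_\infty,\Sp)\xleftarrow{\ U'\ }\Mod\cA',
\]
where now $U'$ denotes the functor $U$ for $\cA'$. Both preserve limits and
commute with Postnikov truncations.

The modules with homotopy only in degree $0$ are the additive functors to
$\Ab$ from the opposite homotopy categories, and $\theta$ identifies these
for $\cA$ and $\cA'$. On fundamental groupoids our identification of the
telescopes is the one induced by $\theta$. Hence $U$ and $U'$ agree on such
modules.

The image of $U$ is closed under shifts, extensions and limits. By
induction up the Postnikov tower, a connective local system therefore lies
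in the image of $U$ if and only if each of its homotopy groups does. The
same is true of $U'$. So the connective objects of $\Mod\cA$ and $\Mod\cA'$
have the same image. We obtain an equivalence $\Psi$ between these
categories of connective objects, which commutes with $\pi_0$ and agrees
with $\theta$ in degree $0$.

A representable module $P$ has the property that
$\pi_0\Map(P,F)\cong\Hom(\pi_0P,\pi_0F)$ for all connective $F$. This
property is preserved by $\Psi$. Two connective modules which have it and
have isomorphic $\pi_0$ are equivalent, since the isomorphism and its
inverse lift. Therefore $\Psi(Ya)\simeq Y(\theta a)$, and $\Psi$ restricts
to an equivalence $\Phi\colon\cA\to\cA'$. Finally, $\pi_0Y$ is fully
faithful on homotopy categories, so $\Ho\Phi\cong\theta$.
\end{proof}

\begin{proof}[Proof of \eqref{thm-finite}]
A presentable stable category is generated under colimits and shifts by a
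single object. Taking a sum, we can find an object $G$ which generates
$\cC$ and for which $\theta G$ generates $\cD$. Choose an uncountable
regular cardinal $\kappa$ such that $G$ and $\theta G$ are both
$\kappa$-compact. Let $\cC_0\subset\cC$ be the smallest stable full
subcategory which contains $G$ and is closed under $\kappa$-small
coproducts. Define $\cD_0\subset\cD$ in the same way from $\theta G$. These
categories are essentially small, and $\cC\simeq\Ind_\kappa\cC_0$ and
$\cD\simeq\Ind_\kappa\cD_0$ \cite[Proposition 5.3.5.11]{HTT}.

Choose $Q$ so large that $\cA$ contains $\cC_0$ and $\cA'$ contains
$\Sigma^n\theta G$ for all $n\in\mathbb Z$. Let $\Phi$ be as in
\eqref{lemma-lift}. Its restriction $\cC_0\to\cD$ is fully faithful, and it
preserves $\kappa$-small coproducts because $\theta$ does.

This restriction is also exact. A pullback square in $\cC_0$ is a pullback
in $\cA$, so its image is a pullback in $\cA'$. The image is thus sent to a
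pullback of spaces by each functor $\Map(\Sigma^n\theta G,-)$, and hence is
a pullback in $\cD$.

Since $\Phi G\simeq\theta G$, it follows that $\Phi$ restricts to an
equivalence $\cC_0\simeq\cD_0$. Applying $\Ind_\kappa$ gives
$\cC\simeq\cD$.
\end{proof}

\begin{proof}[Proof of \eqref{cor-three-spaces}]
We show that the data of \eqref{thm-finite} can be extracted from the part
of $W=N\cC$ in degrees at most $2$.

The classification space is $W_0$. The homotopy category has the points of
$W_0$ as objects, and the components of the fibers of
$W_1\to W_0\times W_0$ as morphisms. Its identities come from the
degeneracy $W_0\to W_1$, and its composition from $W_2$
\cite[\S5]{Rezk}. The functor from the fundamental groupoid of $W_0$ to
$\Ho\cC$ is obtained by transporting identities along paths, in the
fibration $W_1\to W_0\times W_0$. So an equivalence of truncated diagrams
provides $\theta$ and $\varphi$ satisfying (1) and (2).

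Let $E\subset W_1\times_{W_0}W_1$ be the union of those components which
consist of diagrams $x\to z\leftarrow y$ that are coproducts in $\Ho\cC$.
These are exactly the coproduct diagrams in $\cC$. So the projection
$(x,y)\colon E\to W_0\times W_0$ is an equivalence, and under it the
projection $z\colon E\to W_0$ is the direct sum. An equivalence of
truncated diagrams preserves $E$ and its projections, and this gives a
homotopy $\varphi(x\oplus y)\simeq\varphi x\oplus\varphi y$. The homotopy
is compatible with the inclusions of $x$ and $y$ in the homotopy category,
so it satisfies (3).
\end{proof}

\end{document}
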